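\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.1cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[A short proof of ergodicity for skew products with singularities]
{A short proof of the ergodicity of anti-symmetric skew products with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berk, Fr\k{a}czek and Trujillo proved that piecewise monotonic anti-symmetric cocycles with slowly growing singularities give ergodic skew products over almost every symmetric interval exchange transformation. We give a short proof of their theorem. It replaces their special Rokhlin towers and Borel--Cantelli construction by the pigeonhole principle and Markov's inequality. The only Diophantine property it uses is the classical power saving for Birkhoff sums of functions of bounded variation. The proof works for every irreducible permutation, and anti-symmetry can be weakened to a zero-mean condition.
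\end{abstract}

\maketitle

\section{Introduction}

Let $T=T_{\pi,\lambda}$ be an interval exchange transformation (IET) of $[0,1)$ which rearranges $d\geq2$ intervals $I_\alpha=[l_\alpha,r_\alpha)$, $\alpha\in\A$, of lengths $\lambda_\alpha$, according to an irreducible permutation $\pi$. It is called \emph{symmetric} if $\pi$ reverses the order of the intervals. ``Almost every IET'' means Lebesgue almost every $\lambda$, for fixed $\pi$. We study the ergodicity, for Lebesgue measure on $[0,1)\times\R$, of the skew product
\[
T_f(x,r)=(Tx,r+f(x)),
\]
where $f:[0,1)\to\R$ is $C^1$ inside each $I_\alpha$ and may blow up at the endpoints.

The size of the singularities is measured as in \cite{BFT}. Suppose that
\begin{equation}\label{eq:theta}
\theta:[1,+\infty)\to\R_{>0}\ \text{ is $C^1$, and $x\mapsto x^2\theta'(x)$ is positive and non-decreasing.}
\end{equation}
(As in \cite{BFT}, the domain of $\theta$ is normalized to start at $1$.) Then $w(s):=\theta'(1/s)/s^2$ is positive and non-increasing on $(0,1]$; it is the function $1/\tau$ of \cite{BFT}. Let $\rho(x)$ be the distance from $x$ to the set $\{l_\alpha,r_\alpha\mid\alpha\in\A\}$, and put
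\[
Z_\theta(f):=\sup_{\rho(x)>0}\frac{|f'(x)|}{w(\rho(x))},\qquad
z_\theta(f):=\max_H\,\inf_{x\in H}\frac{|f'(x)|}{w(\rho(x))},
\]
where $H$ runs over the $2d$ halves of the open intervals $(l_\alpha,r_\alpha)$. We write $f\in\Upsilon_\theta$ if $Z_\theta(f)<+\infty$. We call $f$ \emph{piecewise monotonic} if $f'\geq0$ on all of these intervals or $f'\leq 0$ on all of them. We call it \emph{anti-symmetric} if $f(l_\alpha+r_\alpha-x)=-f(x)$ for all $x\in(l_\alpha,r_\alpha)$ and $\alpha\in\A$.

Our aim is a simple proof of the main theorem of \cite{BFT}.

\begin{theorem}[{\cite[Theorem~1.1]{BFT}}]\label{thm:anti}
Let $\theta$ satisfy \eqref{eq:theta} and $\int_1^{+\infty}\frac{dx}{x\theta(x)}=+\infty$. For almost every symmetric IET $T$, the skew product $T_f$ is ergodic whenever
\begin{enumerate}
\item $f\in\Upsilon_\theta$ and $z_\theta(f)>0$;
\item $f$ is anti-symmetric;
\item $f$ is piecewise monotonic.
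\end{enumerate}
\end{theorem}

In \cite{BFT} the function $\theta$ is also required to be slowly varying, which we will not need. The symmetries turn out to play almost no role either, and the argument gives the following.

\begin{theorem}\label{thm:main}
For every irreducible $\pi$ and almost every $\lambda$, the IET $T=T_{\pi,\lambda}$ has the following property. Let $\theta$ satisfy \eqref{eq:theta} and
\begin{equation}\label{eq:growth}
\liminf_{x\to+\infty}\frac{\theta(x)}{(\log x)^p}=0\quad\text{for some }p>0.
\end{equation}
Then $T_f$ is ergodic whenever
\begin{enumerate}
\item $f\in\Upsilon_\theta$ and $z_\theta(f)>0$;
\item $\int_{\{\rho\geq s\}}f(x)\,dx=O(s^\gamma)$ as $s\to0$, for some $\gamma>0$;
\item $f$ is piecewise monotonic.
\end{enumerate}
\end{theorem}

Condition (2) is stated for truncated integrals because $f$ is not assumed to be integrable.

\subsection{Historical overview}
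Fayad and Lema\'nczyk \cite{FL} treated cocycles with a logarithmic singularity over almost every rotation by a Borel--Cantelli argument. Over typical IETs, logarithmic singularities of symmetric type were studied in \cite{FU,BTU}. Anti-symmetry was used to control Birkhoff sums of piecewise constant cocycles in \cite{BT} and of linear cocycles in \cite{BTW}.

The proof of Theorem~\ref{thm:anti} in \cite{BFT} joins these two lines of work. Using translation surfaces, it builds Rokhlin towers that are evenly spaced and almost rigid. Anti-symmetry, with a lemma from \cite{BTU} on the orbits of midpoints, locates a point in each level where the Birkhoff sum is nearly zero. An inductive Borel--Cantelli construction then turns small intervals around these points into essential values. The same paper adapts this method to some non-monotonic cocycles coming from locally Hamiltonian flows; we do not revisit that part.

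Our proof belongs to a different line, which starts from recurrence. Conze and Fr\k{a}czek \cite{CF} proved ergodicity for piecewise linear cocycles of non-zero slope over IETs of periodic type, by using the slope of the Birkhoff sums at return times of the skew product. For step functions over linearly recurrent IETs, Chaika and Robertson \cite{CR} combined a quantitative recurrence theorem with a comparison of nearby orbits in the manner of Ratner \cite{Ra}. The closest work is that of Argentieri, Berk and Trujillo \cite{ABT}, on typical step functions over typical IETs. They use Zorich's deviation estimates to find bounded Birkhoff sums at times $n$ for which $T^n$ is continuous on an interval of length about $1/n$. They conclude through the continuity of a family of fibre measures on a large set. We borrow from these papers the idea that small Birkhoff sums force many returns, and Proposition~\ref{prop:criterion} is a variant of their final arguments.

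\subsection{Main ideas and technical novelties}
We do not look for zeros of Birkhoff sums at prescribed times. Instead, we let the pigeonhole principle choose the times.
\begin{itemize}
\item Along an orbit segment of length $N$, the Birkhoff sums of $f$ stay below $N^{1-\delta/2}$. Hence about $N^{\delta/2}$ of them lie in a single unit interval.
\item Among so many times, there is one whose distances to the others occupy a fixed proportion of the dyadic scales below $N$ (Lemma~\ref{lem:scales}).
\item By Markov's inequality, for most points only a much smaller proportion of scales is spoiled by close approaches to the singularities.
\end{itemize}
So some return of the skew product occurs at an unspoiled scale. There the Birkhoff sum sweeps an interval of definite length with bounded distortion, and this implies ergodicity. Counting scales is what removes the need for special renormalization times. The growth condition on $\theta$ serves only to find long ranges on which $\theta$ is small and constant up to a bounded factor (Lemma~\ref{lem:window}).

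Besides basic measure theory and Birkhoff's theorem, we quote only the classical facts in Section~\ref{sec:iet}, which are also used in \cite{BFT}.

\section{Interval exchange transformations}\label{sec:iet}

We write $S_ng=\sum_{0\leq j<n}g\circ T^j$, and $\Var g$ for the total variation of $g$ on $[0,1)$.

We recall Zorich's acceleration of the Rauzy--Veech induction; see \cite{Vi} for an exposition. For almost every $\lambda$ it produces intervals $[0,1)=I^{(0)}\supset I^{(1)}\supset\cdots$ such that the first return map of $T$ to $I^{(n)}$ exchanges $d$ intervals $I^{(n)}_\alpha$, $\alpha\in\A$, with return times $q^{(n)}_\alpha$. The sets $T^jI^{(n)}_\alpha$, $0\leq j<q^{(n)}_\alpha$, are intervals on which $T$ is a translation. They form the $\alpha$-th \emph{tower} of order $n$, and the $d$ towers partition $[0,1)$.

There are invertible matrices $Z(n)$ with non-negative integer entries such that, for $n'<n$, the $(\alpha,\beta)$ entry of $Z(n)\cdots Z(n'+1)$ counts the passages of the $\alpha$-th tower of order $n$ through the $\beta$-th tower of order $n'$. Moreover $Z(n)=Z(1)\circ\mathcal Z^{n-1}$, where $\mathcal Z$ is the renormalization map on the pairs $(\pi,\lambda)$ with $\pi$ in a given Rauzy class. We use two facts.
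\begin{enumerate}[(R1)]
\item The map $\mathcal Z$ has an ergodic invariant probability measure equivalent to Lebesgue measure, for which $\log\|Z(1)\|$ is integrable (\cite{Zo1}, building on \cite{Ma,Ve}).
\item For almost every $(\pi,\lambda)$, some product $Z(r)\cdots Z(1)$ has only positive entries (\cite[\S1.2.4]{MMY}).
\end{enumerate}

\section{The Diophantine condition}

The following estimate is the only property of $T$ needed later. Estimates of this kind are well known \cite{Zo2,MMY}. We derive this form from (R1) and (R2) by the standard contraction argument for positive matrices.

\begin{proposition}\label{prop:DC}
For almost every IET there are $C>0$ and $0<\delta<1$ such that
\begin{equation}\label{eq:DC}
\Big|S_ng(x)-n\int_0^1 g\Big|\leq Cn^{1-\delta}\Var g
\end{equation}
for all $x\in[0,1)$, $n\geq1$ and $g$ of bounded variation. In particular, $T$ is ergodic.
\end{proposition}

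\begin{proof}
By (R2), there are $r$ and a positive integer matrix $P$ such that $Z(r)\cdots Z(1)=P$ on a set of positive measure. By (R1) and Birkhoff's theorem, for almost every IET we have $\log q^{(n)}_\alpha=O(n)$, and there are times $n_k=O(k+1)$, $k\geq0$, with $n_{k+1}\geq n_k+r$ and $Z(n_k+r)\cdots Z(n_k+1)=P$. Put $h^k_\alpha=q^{(n_k)}_\alpha$ and $B^k=Z(n_{k+1})\cdots Z(n_k+1)$. Every row of $B^k$ is a non-empty sum of rows of $P$. So its entries are positive integers whose ratios are at most $\nu:=\max P_{\alpha\beta}$. Since $h^{k+1}=B^kh^k$, we have $2^k\leq h^k_\alpha\leq \Lambda^{k+1}$ for some $\Lambda>1$.

We may assume that $\int g=0$ and $\Var g=1$, so that $|g|\leq1$. Let $a^k_\alpha$ be the mean of $g$ over the $\alpha$-th tower of order $n_k$. The levels are disjoint intervals of equal length, so the sum of $g$ along any full passage through this tower differs from $h^k_\alpha a^k_\alpha$ by at most $1$. Splitting a passage of order $n_{k+1}$ into passages of order $n_k$ and averaging, we get
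\[
\Big|a^{k+1}_\alpha-\sum_\beta p_{\alpha\beta}a^k_\beta\Big|\leq2^{-k},
\qquad\text{where}\quad
p_{\alpha\beta}:=\frac{B^k_{\alpha\beta}h^k_\beta}{h^{k+1}_\alpha}\geq\frac1\nu\cdot\frac{h^k_\beta}{\sum_{\beta'}h^k_{\beta'}}.
\]
The rows of $(p_{\alpha\beta})$ are probability vectors with a common part of mass $1/\nu$. Hence $\omega_k:=\max_\alpha a^k_\alpha-\min_\alpha a^k_\alpha$ satisfies $\omega_{k+1}\leq(1-1/\nu)\omega_k+2^{1-k}$. Thus $\omega_k=O(\sigma^k)$, uniformly in $g$, for some $\sigma\in(1/2,1)$. As $0=\int g$ is a convex combination of the $a^k_\alpha$, we have $|a^k_\alpha|\leq\omega_k$.

An orbit segment of length $n$ consists of at most $2^{-k}n$ full passages of order $n_k$ and at most $2\Lambda^{k+1}$ further points. Therefore $|S_ng(x)|\leq n\omega_k+2^{-k}n+2\Lambda^{k+1}$, and $k=\lfloor\log n/(2\log\Lambda)\rfloor$ gives \eqref{eq:DC}. Ergodicity follows because functions of bounded variation are dense in $L^1$.
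\end{proof}

\section{Ergodicity criterion and counting argument}

In this section $T$ is any ergodic IET and $f$ is $C^1$ inside the exchanged intervals.

\begin{definition}
Let $b,E>0$. A triple $(x,n,u)$, with $n\geq1$ and $u>0$, is a \emph{$(b,E)$-return} if $|S_nf(x)|\leq1$, the map $T^n$ is a translation on $[x,x+u]\subset[0,1)$, and $S_nf$ is $C^1$ on this interval with
\[
b/u\leq (S_nf)'\leq E/u.
\]
\end{definition}

\begin{proposition}[Ergodicity criterion]\label{prop:criterion}
Suppose that there are $b,E>0$ with the following property: for every measurable $K\subset[0,1)$ with $\Leb(K)>3/4$, there are $(b,E)$-returns $(x,n,u)$ with $x,T^nx\in K$ and $u$ arbitrarily small. Then $T_f$ is ergodic.
\end{proposition}

\begin{proof}
Take a $T_f$-invariant Borel set and convolve its indicator, in the variable $r$, with a smooth compactly supported approximate identity. It suffices to show that each resulting function $F$ is a.e.\ constant. After multiplying $F$ by a constant, the functions $F_x:=F(x,\cdot)$ are uniformly bounded and $1$-Lipschitz, and
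\begin{equation}\label{eq:inv}
F_{T^nx}(r+S_nf(x))=F_x(r)\quad\text{for all }x,\ r\text{ and }n\geq1.
\end{equation}

For each $a$, the set of $x$ such that $a$ is a period of $F_x$ is $T$-invariant, hence null or conull. If it is conull for all rational $a\in(0,b/2)$, then almost every $F_x$ is constant, and so is $F$ by the ergodicity of $T$. Suppose instead that it is null for some $a\in(0,b/2)$. Then there are $R>0$, $\vep\in(0,a)$ and a set $K$ with $\Leb(K)>3/4$ such that
\begin{equation}\label{eq:sep}
\max_{|r|\leq R}|F_x(r+a)-F_x(r)|\geq2\vep\quad\text{for }x\in K.
\end{equation}
Let $\|\cdot\|$ be the supremum norm on $[-R-1-b,R+1+b]$. Apply Lebesgue's differentiation theorem to $x\mapsto F_x$, which takes values in the separable space of continuous functions on this interval. By Egorov's theorem we may shrink $K$, keeping $\Leb(K)>3/4$, so that
\begin{equation}\label{eq:Leb}
\frac1u\int_0^u\|F_{x+t}-F_x\|\,dt\to0\quad\text{as }u\to0,\text{ uniformly in }x\in K.
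\end{equation}

Let $(x,n,u)$ be a $(b,E)$-return with $x\in K$ and $y:=T^nx\in K$. On $[0,u]$ the function $G(t):=S_nf(x+t)-S_nf(x)$ increases from $0$ to at least $b$, and $G'\leq E/u$. Hence $G(t)\in[a,a+\vep]$ for all $t$ in an interval of length at least $\vep u/E$. For such $t$ and $|r|\leq R$, put $r'=r+S_nf(x)+G(t)$. By \eqref{eq:inv}, $F_x(r+G(t))=F_y(r')$ and $F_{x+t}(r)=F_{y+t}(r')$. Thus
\[
|F_x(r+G(t))-F_x(r)|\leq\|F_{y+t}-F_y\|+\|F_{x+t}-F_x\|.
\]
By \eqref{eq:sep} and the Lipschitz bound, the left-hand side is at least $\vep$ for a suitable $r$. Integrating in $t$ gives
\[
\frac{\vep^2}{E}\leq\frac1u\int_0^u\big(\|F_{y+t}-F_y\|+\|F_{x+t}-F_x\|\big)\,dt,
\]
which contradicts \eqref{eq:Leb} when $u$ is small.
\end{proof}

The returns will be found with the next lemma. The \emph{scale} of a positive integer $n$ is the integer $k$ with $2^{k-1}\leq n<2^k$.

\begin{lemma}\label{lem:scales}
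Every finite non-empty set $J\subset\Z$ contains an element $i$ such that the distances $|i-j|$, $j\in J\setminus\{i\}$, have at least $\log_4\#J$ different scales.
\end{lemma}

\begin{proof}
We use induction on $\#J$, the case $\#J=1$ being trivial. Let $D>0$ be the diameter of $J$. Cutting $[\min J,\max J]$ into quarters, we find $J'\subsetneq J$ of diameter at most $D/4$ with $\#J'\geq\#J/4$. By induction, the distances from some $i\in J'$ to the rest of $J'$ have at least $\log_4\#J-1$ scales. These distances are at most $D/4$. One of $\min J$, $\max J$ is at distance at least $D/2$ from $i$, and this gives one more scale.
\end{proof}

\section{Piecewise monotonic skew products over IETs}

Let $T$ satisfy \eqref{eq:DC}, and let $\theta$ and $f$ be as in Theorem~\ref{thm:main}. Since $T_f$ and $T_{-f}$ are isomorphic, we may assume that $f'\geq0$. Decreasing $\delta$, we may assume that $\delta\leq\gamma$. We fix
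\[
\eta:=\frac{\delta}{576\,d}\qquad\text{and an even integer}\quad L\geq\frac{64}{\delta^2}.
\]
We will use that $\Leb\{\rho<s\}\leq2ds$ and that, $w$ being non-increasing,
\begin{equation}\label{eq:w}
\int_s^{s'}w=\theta(1/s)-\theta(1/s')\leq\theta(1/s),\qquad
w(s)\leq\frac2s\int_{s/2}^sw\leq\frac2s\,\theta(2/s)
\end{equation}
for $0<s\leq s'\leq1$.

\begin{lemma}\label{lem:window}
There are arbitrarily large integers $m$ such that
\begin{equation}\label{eq:window}
\theta(2^{Lm})\leq L^p\,\theta(2^m)\qquad\text{and}\qquad\theta(2^{Lm})\leq(Lm)^p.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_k=L^{-pk}\theta(2^{L^k})>0$. If $L^k\leq\log_2x<L^{k+1}$, then $t_k\leq L^p\theta(x)/(\log_2x)^p$. So $\liminf t_k=0$ by \eqref{eq:growth}. Hence $t_{k+1}\leq\min\{t_k,1\}$ for infinitely many $k$, and for these we take $m=L^k$.
\end{proof}

For $m$ satisfying \eqref{eq:window}, put
\[
M:=2^m,\qquad \ell:=Lm/2,\qquad N:=2^\ell,\qquad\Theta:=\theta(N^2)=\theta(2^{Lm}).
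\]
For $1\leq k\leq\ell$ and $q=2^k$, we say that the scale $k$ is \emph{good} for a point $x$ if
\begin{equation}\label{eq:good}
\min_{|j|\leq q}\rho(T^jx)\geq\frac\eta q\qquad\text{and}\qquad
\sum_{|j|\leq q}w\big(\tfrac12\rho(T^jx)\big)\leq\frac{q\Theta}{\eta},
\end{equation}
and \emph{bad} otherwise.

\begin{lemma}\label{lem:est}
There is $c>0$ such that the following holds for all sufficiently large $m$ satisfying \eqref{eq:window}.
\begin{enumerate}[\upshape(a)]
\item If $n\geq M^{2/\delta}$ and $\rho(T^jx)>0$ for $0\leq j<n$, then $(S_nf)'(x)\geq cn\Theta$.
\item If $\rho(T^jx)\geq N^{-2}$ for $0\leq j<N$, then $|S_jf(x)|\leq N^{1-\delta/2}$ for $0\leq j\leq N$.
\item Each scale $1\leq k\leq\ell$ is bad for a set of points of measure at most $\delta/32$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H$ be a half-interval on which $f'\geq z_\theta(f)\,w(\rho)$. Let $g=w(\rho)$ on $H\cap\{\rho\geq1/M\}$ and $g=0$ elsewhere. Then $f'\geq z_\theta(f)g$ wherever $\rho>0$. By \eqref{eq:w} and \eqref{eq:window}, for $M\geq2/|H|$,
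\[
\Var g\leq2w(1/M)\leq4M\Theta,\qquad
\int g=\theta(M)-\theta(1/|H|)\geq\kappa\,\theta(M)\geq\kappa L^{-p}\Theta,
\]
where $\kappa:=1-\theta(1/|H|)/\theta(2/|H|)>0$. For $n\geq M^{2/\delta}$, \eqref{eq:DC} gives $S_ng(x)\geq n\Theta(\kappa L^{-p}-4C/M)$. So we can take $c=z_\theta(f)\kappa L^{-p}/2$.

(b) Let $g=f$ on $\{\rho\geq N^{-2}\}$ and $g=0$ elsewhere. Integrate $|f'|\leq Z_\theta(f)w(\rho)$ from the midpoint of each $I_\alpha$. By \eqref{eq:w}, and since $\Theta\geq\theta(1)$, we get $\Var g=O(\Theta)$. By assumption, $\int g=O(N^{-2\gamma})$. So \eqref{eq:DC} gives
\[
S_jf(x)=S_jg(x)=O(N^{1-\delta}\Theta+N^{1-2\gamma})\quad\text{for }0\leq j\leq N,
\]
with a constant independent of $m$. The claim follows from $\Theta\leq(2\log_2N)^p$ and $\delta\leq\gamma$.

(c) There are at most $3q$ indices $|j|\leq q$, so the first condition in \eqref{eq:good} fails on a set of measure at most $6d\eta$. Let $W=w(\rho/2)$ on $\{\rho\geq\eta/q\}$ and $W=0$ elsewhere. Since $2q/\eta\leq N^2$ for large $m$,
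\[
\int W\leq2d\int_{\eta/q}^1w(s/2)\,ds\leq4d\,\theta(2q/\eta)\leq4d\Theta.
\]
By Markov's inequality, $\sum_{|j|\leq q}W\circ T^j>q\Theta/\eta$ on a set of measure at most $12d\eta$. Outside these two sets \eqref{eq:good} holds, and $18d\eta=\delta/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:DC}, almost every $T$ satisfies \eqref{eq:DC} and is ergodic. We verify the assumption of Proposition~\ref{prop:criterion} with
\[
b:=c\eta\,\theta(1)/4,\qquad E:=Z_\theta(f)\,\theta(1)/2.
\]
Let $\Leb(K)>3/4$, and let $m$ be a large integer satisfying \eqref{eq:window}.

\medskip
\noindent\textbf{Step 1. Many times with nearly equal sums.}
Let $K'$ be the set of points of $K$ having at most $\delta\ell/8$ bad scales. By Lemma~\ref{lem:est}(c), the mean number of bad scales is at most $\delta\ell/32$. Markov's inequality gives $\Leb(K')>1/2$.

The number of $0\leq j<N$ with $T^jx\in K'$ is at most $N$, and its mean exceeds $N/2$. The assumption of Lemma~\ref{lem:est}(b) fails on a set of measure at most $2d/N\leq1/6$. So some point $x_0$ satisfies this assumption and visits $K'$ at more than $N/3$ of the times $0\leq j<N$. The sums $S_jf(x_0)$ at these times lie in a union of at most $3N^{1-\delta/2}$ unit intervals. Hence there is $J\subset\{0,\dots,N-1\}$ with $\#J\geq N^{\delta/2}/9$ such that
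\[
T^jx_0\in K'\quad\text{and}\quad|S_jf(x_0)-S_if(x_0)|\leq1\qquad\text{for all }i,j\in J.
\]

\medskip
\noindent\textbf{Step 2. A return at a good scale.}
By Lemma~\ref{lem:scales}, the distances from some $i\in J$ to the rest of $J$ have at least $\delta\ell/4-2$ different scales, all between $1$ and $\ell$. At most $\delta\ell/8$ of these scales are bad for $T^ix_0$, and at most $2m/\delta+1$ of them are smaller than $2m/\delta+1$. By the choice of $L$ we have $\delta\ell/8\geq4m/\delta$, so at least $2m/\delta-3>0$ scales remain.

Thus there is $j\in J$ such that the scale $k$ of $n:=|i-j|$ is good for $T^ix_0$ and, with $q=2^k$,
\[
M^{2/\delta}\leq q/2\leq n<q.
\]
Put $x:=T^{\min\{i,j\}}x_0$. Then $x,T^nx\in K$ and $|S_nf(x)|\leq1$. The points $x,\dots,T^{n-1}x$ are among the points $T^s(T^ix_0)$ with $|s|\leq q$, so \eqref{eq:good} gives
\begin{equation}\label{eq:good2}
\min_{0\leq s<n}\rho(T^sx)\geq\frac\eta q,\qquad
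\sum_{0\leq s<n}w\big(\tfrac12\rho(T^sx)\big)\leq\frac{q\Theta}\eta.
\end{equation}

\medskip
\noindent\textbf{Step 3. The derivative.}
Let $u:=\eta\,\theta(1)/(2q\Theta)$ and $0\leq t\leq u$. As $\Theta\geq\theta(1)$, we have $t\leq\frac12\rho(T^sx)$ for $0\leq s<n$. By induction on $s$, the point $T^s(x+t)=T^sx+t$ lies inside the same exchanged interval as $T^sx$, and $\rho(T^sx+t)\geq\frac12\rho(T^sx)$. Hence $T^n$ is a translation and $S_nf$ is $C^1$ on $[x,x+u]$. By Lemma~\ref{lem:est}(a) and \eqref{eq:good2},
\[
\frac bu=\frac{cq\Theta}2\leq cn\Theta\leq(S_nf)'(x+t)
\leq Z_\theta(f)\sum_{0\leq s<n}w\big(\tfrac12\rho(T^sx)\big)
\leq\frac{Z_\theta(f)\,q\Theta}\eta=\frac Eu.
\]
So $(x,n,u)$ is a $(b,E)$-return with $x,T^nx\in K$. Since $u\leq1/q\leq2^{-m}$ and $m$ can be arbitrarily large, Proposition~\ref{prop:criterion} shows that $T_f$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
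Symmetric permutations are irreducible. Condition \eqref{eq:growth} holds with $p=2$, for otherwise $\theta(x)$ would exceed a positive multiple of $(\log x)^2$ for large $x$, and $\int_1^{+\infty}\frac{dx}{x\theta(x)}$ would converge. The reflection of each $I_\alpha$ about its midpoint preserves $\rho$ and changes the sign of $f$. Hence $\int_{\{\rho\geq s\}}f=0$ for all $s>0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Applications to logarithmic and piecewise linear cocycles}

We end with two cases of Theorem~\ref{thm:main} in which neither the base nor the cocycle has any symmetry.

\begin{corollary}
For every irreducible $\pi$ and almost every $\lambda$, the skew product $T_f$ is ergodic for every $f$ with $\int f=0$ that has one of the following forms on the intervals $(l_\alpha,r_\alpha)$:
\begin{enumerate}[\upshape(i)]
\item $f(x)=C^+_\alpha\log(x-l_\alpha)-C^-_\alpha\log(r_\alpha-x)+c_\alpha$, where the $C^\pm_\alpha\geq0$ are not all zero;
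\item $f(x)=ax+c_\alpha$, where $a\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) take $\theta(x)=1+\log x$, so that $w(s)=1/s$. In case (ii) take $\theta(x)=2-1/x$, so that $w=1$. Conditions (1) and (3) of Theorem~\ref{thm:main} are immediate. Condition (2) holds with $\gamma=1/2$, because
\[
\Big|\int_{\{\rho\geq s\}}f\Big|=\Big|\int_{\{\rho<s\}}f\Big|\leq\|f\|_{L^2}\sqrt{2ds}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT} F.~Argentieri, P.~Berk, F.~Trujillo, \emph{Ergodicity of skew products over typical IETs}, arXiv:2405.07645.

\bibitem{BFT} P.~Berk, K.~Fr\k{a}czek, F.~Trujillo, \emph{On the ergodicity of anti-symmetric skew products with singularities and its applications}, arXiv:2412.21067.

\bibitem{BT} P.~Berk, F.~Trujillo, \emph{On the ergodicity of infinite antisymmetric extensions of symmetric IETs}, arXiv:2304.01868.

\bibitem{BTU} P.~Berk, F.~Trujillo, C.~Ulcigrai, \emph{Ergodicity of explicit logarithmic cocycles over IETs}, arXiv:2210.16343.

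\bibitem{BTW} P.~Berk, F.~Trujillo, H.~Wu, \emph{Ergodic properties of infinite extension of symmetric interval exchange transformations}, J.~\'Ec. polytech. Math. (2025); arXiv:2409.12168.

\bibitem{CR} J.~Chaika, D.~Robertson, \emph{Ergodicity of skew products over linearly recurrent IETs}, J.~Lond. Math. Soc. \textbf{100} (2019); arXiv:1709.01575.

\bibitem{CF} J.-P.~Conze, K.~Fr\k{a}czek, \emph{Cocycles over interval exchange transformations and multivalued Hamiltonian flows}, Adv. Math. \textbf{226} (2011), 4373--4428.

\bibitem{FL} B.~Fayad, M.~Lema\'nczyk, \emph{On the ergodicity of cylindrical transformations given by the logarithm}, Mosc. Math. J. \textbf{6} (2006), 657--672.

\bibitem{FU} K.~Fr\k{a}czek, C.~Ulcigrai, \emph{On the asymptotic growth of Birkhoff integrals for locally Hamiltonian flows and ergodicity of their extensions}, arXiv:2112.05939.

\bibitem{MMY} S.~Marmi, P.~Moussa, J.-C.~Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J.~Amer. Math. Soc. \textbf{18} (2005), 823--872.

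\bibitem{Ma} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982), 169--200.

\bibitem{Ra} M.~Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. \textbf{118} (1983), 277--313.

\bibitem{Ve} W.~A.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\bibitem{Vi} M.~Viana, \emph{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. \textbf{19} (2006), 7--100.

\bibitem{Zo1} A.~Zorich, \emph{Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents}, Ann. Inst. Fourier \textbf{46} (1996), 325--370.

\bibitem{Zo2} A.~Zorich, \emph{Deviation for interval exchange transformations}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 1477--1499.

\end{thebibliography}
\end{document}
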